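\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\fh{\mathfrak{h}}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\ad{\mathrm{ad}}
\newcommand{\vertiii}[1]{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}

\title{A short proof of large deviation estimates\\ in many-body quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the large deviation estimate of Kirkpatrick, Rademacher and Schlein for bosons in the mean-field regime. It reduces to a computation with two particles and does not use Fock space. It also gives a matching lower bound, with explicit constants and without regularity assumptions. Our estimate contains a term of order $1/N$ that is missing from the original statement and that we show to be necessary.
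\end{abstract}

\section{Introduction}

Let $\fh = L^2(\bR^3)$, and consider $N$ bosons with the mean-field Hamiltonian
\[ H_N = \sum_{j=1}^N -\Delta_{x_j} + \frac1N \sum_{j<k} v(x_j - x_k) \]
on the symmetric subspace of $\fh^{\otimes N}$. Throughout, $v$ is real, even and bounded. We study the evolution $\psi_{N,t} = e^{-iH_N t}\ph^{\otimes N}$ of a product state, where $\ph \in \fh$ and $\|\ph\| = 1$. For large $N$, almost all particles occupy the solution $\ph_t$ of the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t \ph_t = h_H(t)\ph_t, \qquad h_H(t) = -\Delta + v*|\ph_t|^2, \qquad \ph_0 = \ph;
\end{equation}
see for instance \cite{KP,P,RoS,Sp}.

Given a bounded self-adjoint operator $O$ on $\fh$, write $O^{(j)}$ for its action on the $j$-th particle. By the spectral theorem, the state $\psi_{N,t}$ turns
\[ S_{N,t} = \sum_{j=1}^N \big( O^{(j)} - \langle \ph_t, O\ph_t\rangle \big) \]
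into a random variable. Condensation gives the law of large numbers $S_{N,t}/N \to 0$. By the central limit theorem of \cite{BKS,BSS}, $S_{N,t}/\sqrt N$ is asymptotically a centered Gaussian. Its variance is $\alpha_t^2 = \|f_{0;t}\|^2$, where $f_{s;t} \perp \ph_s$ solves
\begin{equation}\label{eq:fst}
i\partial_s f_{s;t} = h_H(s) f_{s;t} + q_s \big( K_{1,s} f_{s;t} - K_{2,s}\overline{f_{s;t}} \big), \qquad f_{t;t} = q_t O\ph_t .
\end{equation}
Here $q_s = 1 - |\ph_s\rangle\langle\ph_s|$, and $K_{1,s}$, $K_{2,s}$ have the integral kernels $v(x-y)\ph_s(x)\overline{\ph_s(y)}$ and $v(x-y)\ph_s(x)\ph_s(y)$.\footnote{In \cite{KRS} this equation is printed without the projection, and with the wrong sign and order of factors in the last term. These misprints are recorded in a footnote of \cite{RS}. In both papers $\alpha_t^2$ stands for the variance in the central limit theorem, and Theorem \ref{thm:main} confirms that \eqref{eq:fst} produces this variance.}

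Large deviations are governed by the logarithmic moment generating function
\[ \Lambda_{N,t}(\lambda) = \frac1N \log \big\langle \psi_{N,t}, e^{\lambda S_{N,t}} \psi_{N,t} \big\rangle . \]
Kirkpatrick, Rademacher and Schlein \cite[Theorem 1.1]{KRS} assume that $v \in L^1 \cap L^\infty$, that $\ph \in H^4$, and that
\[ \vertiii{O} = \|\Delta O (1-\Delta)^{-1}\| + (1 + \|v\|_\infty + \|v\|_1)\|O\| < \infty . \]
Their estimate reads
\begin{equation}\label{eq:KRS}
\Lambda_{N,t}(\lambda) \leq \frac{\lambda^2}{2}\alpha_t^2 + C\lambda^3 \vertiii{O}^3 e^{C(1+\|v\|_1+\|v\|_\infty)|t|}
\end{equation}
for $0 \leq \lambda \leq \vertiii{O}^{-1} e^{-C(\|v\|_1 + \|v\|_\infty)t}$, with $C$ depending on $\|\ph\|_{H^4}$. Rademacher and Seiringer \cite{RS} proved upper and lower bounds of this type in the limit $N\to\infty$. They allow potentials with $v^2 \leq C(1-\Delta)$, and their constants are doubly exponential in time. These are the only proofs we know of. Both pass to the truncated Fock space of excitations of \cite{LNSS}, derive Baker--Campbell--Hausdorff formulas for modified creation and annihilation operators, and use them in three successive Gronwall arguments.

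We prove the following theorem by a single differential inequality.

\begin{theorem}\label{thm:main}
Let $v \in L^\infty(\bR^3)$ be real and even, let $\ph \in L^2(\bR^3)$ be normalized, and let $O$ be a bounded self-adjoint operator on $L^2(\bR^3)$. Then, for all $N \geq 1$ and all $t,\lambda \in \bR$,
\begin{equation}\label{eq:main}
\Big| \Lambda_{N,t}(\lambda) - \frac{\lambda^2}{2}\alpha_t^2 \Big| \leq 10\rho^3 + \frac{2\rho}{N}, \qquad \text{where} \quad \rho = 2|\lambda|\, \|O\|\, e^{72\|v\|_\infty |t|} .
\end{equation}
\end{theorem}

\noindent{\it Remark (comparison with \eqref{eq:KRS}).} Suppose that $\lambda\vertiii{O} \geq N^{-1/2}$. Since $\|O\| \leq \vertiii{O}$, the right side of \eqref{eq:main} is then at most $84\lambda^3\vertiii{O}^3 e^{216\|v\|_\infty|t|}$. So \eqref{eq:KRS} holds exactly as written, with the absolute constant $C = 216$ and with no upper restriction on $\lambda$. In particular, it holds for each fixed $\lambda > 0$ and $O \neq 0$ once $N$ is large.

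For smaller $\lambda$ we obtain \eqref{eq:KRS} only with the additional term $2\rho/N$. This is unavoidable: although \cite{KRS} states \eqref{eq:KRS} down to $\lambda = 0$, \emph{it is false in general for $0<\lambda \ll N^{-1/2}$}. Appendix \ref{app} gives a counterexample. The term is lost in the proof of Lemma 3.2 of the arXiv version of \cite{KRS}. There, operators creating and annihilating pairs are bounded by the number of excitations $\cN_+$ rather than by $\cN_+ + 1$.

\medskip

\noindent{\it Remark.} The dimension plays no role. We do not treat the unbounded potentials of \cite{RS}.

\medskip

In tail estimates, the term $2\rho/N$ affects only the prefactor. If $\alpha_t > 0$ and $x > 0$, then Markov's inequality with $\lambda = x/\alpha_t^2$ gives
\[ \mathbb{P}_{\psi_{N,t}} \big( S_{N,t} > Nx \big) \leq e^{2c_t x} \exp\Big( -N \Big[ \frac{x^2}{2\alpha_t^2} - 10 c_t^3 x^3 \Big] \Big), \qquad c_t = \frac{2\|O\| e^{72\|v\|_\infty|t|}}{\alpha_t^2} . \]
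Moreover, \eqref{eq:main} shows that $N\Lambda_{N,t}(\theta/\sqrt N) \to \theta^2\alpha_t^2/2$ for every real $\theta$. Convergence of moment generating functions implies convergence in distribution, so the theorem also contains the central limit theorem.

To prove Theorem \ref{thm:main}, we follow the expectation of $\exp(\sum_j b_s^{(j)})$ for $0 \leq s \leq t$, where $b_s$ is a suitable one-particle operator. At $s = t$ this is the moment generating function, and at $s=0$ it factorizes. The weight is a tensor power, so its derivative involves only two particles, and the second order terms in $b_s$ cancel by symmetry (Lemma \ref{lm:duhamel}). Equation \eqref{eq:fst} is exactly the condition under which the first order term is controlled by the number of excitations (Lemmas \ref{lm:pair} and \ref{lm:step1}). A time-dependent multiple of the projection orthogonal to the condensate, included in $b_s$, then absorbs this term.

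Several ingredients come from earlier work. Transporting a weight with $f_{s;t}$, and absorbing errors into a time-dependent multiple of $\cN_+$, are ideas of \cite{KRS}. Reversing the sign of that multiple to get a lower bound is due to \cite{RS}. Lemma \ref{lm:pair} is a version of the counting estimate of Pickl \cite{P} and Knowles and Pickl \cite{KP}. A Gronwall argument for the particular weight $e^{\beta\cN_+}$, split symmetrically as in Lemma \ref{lm:duhamel}, appears in \cite{GRD}. The simplification comes from putting all parts of the weight into the exponent of one operator on $\fh$, which is never factorized or conjugated explicitly.

\section{Preliminaries}

We set $\nu = \|v\|_\infty$, $p = |\ph\rangle\langle\ph|$ and $q = 1-p$. Inner products are antilinear in the first argument. For $u\in\fh$, we let $\langle u|_1 : \fh\otimes\fh \to \fh$ be the map $u_1\otimes u_2 \mapsto \langle u,u_1\rangle u_2$. A \emph{pair operator} is a bounded self-adjoint operator $X$ on $\fh\otimes\fh$ that commutes with the exchange of the two factors. Its action on particles $j$ and $k$ is denoted by $X^{(jk)}$.

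We first pass to the interaction picture, in which the condensate is constant and all operators are bounded. Since $v$ is bounded, the usual contraction argument gives a unique global mild solution of \eqref{eq:hartree}, with $\|\ph_s\| = 1$. The Dyson series gives the unitary propagator $U_s$ of $h_H(s)$, with $U_0 = 1$ and $U_s\ph = \ph_s$. Define
\[ V_s = (U_s\otimes U_s)^*\, v(x_1-x_2)\, (U_s\otimes U_s), \qquad m_s = U_s^* (v*|\ph_s|^2) U_s, \qquad \mu_s = \langle\ph, m_s\ph\rangle, \]
and
\[ W_s = V_s - m_s^{(1)} - m_s^{(2)} + \mu_s . \]
Then $V_s$ and $W_s$ are strongly continuous families of pair operators, with $\|V_s\| \leq \nu$ and $\|W_s\| \leq 4\nu$. For $N \geq 2$, the vector $\Psi_s = e^{-\frac{iN}{2}\int_0^s \mu_\tau d\tau}(U_s^*)^{\otimes N}\psi_{N,s}$ is continuously differentiable and solves
\begin{equation}\label{eq:Psi}
i\partial_s\Psi_s = G_s\Psi_s, \qquad G_s = \frac{1}{N-1}\sum_{j<k}\Big( W_s - \frac{V_s}{N} \Big)^{(jk)}, \qquad \Psi_0 = \ph^{\otimes N}.
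\end{equation}
Since $\langle\ph|_1 V_s(\ph\otimes u) = m_s u$, we have
\begin{equation}\label{eq:W}
\langle\ph|_1 W_s(\ph\otimes u) = 0 \qquad \text{for all } u \in \fh .
\end{equation}

For $g_s = U_s^* f_{s;t}$, equation \eqref{eq:fst} becomes $i\dot g_s = qU_s^*(K_{1,s}U_sg_s - K_{2,s}\overline{U_sg_s})$. This is a real-linear equation with bounded, strongly continuous coefficients. It therefore has a unique solution, which is $C^1$ and remains orthogonal to $\ph$. For $g\perp\ph$, the definitions give
\[ \langle\ph|_1 W_s(g\otimes\ph) = qU_s^*K_{1,s}U_sg, \qquad \langle g|_1 W_s(\ph\otimes\ph) = qU_s^*K_{2,s}\overline{U_sg} . \]
(In each identity $V_s$ produces the kernel, $-m_s^{(1)}$ subtracts the component along $\ph$, and the other two terms of $W_s$ give zero.) Both kernels have Hilbert--Schmidt norm at most $\nu$. Hence $g_s$, and every real multiple of it, satisfies
\begin{equation}\label{eq:g}
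i\dot g_s = \langle\ph|_1 W_s(g_s\otimes\ph) - \langle g_s|_1 W_s(\ph\otimes\ph), \qquad \|\dot g_s\| \leq 2\nu\|g_s\| .
\end{equation}

The first lemma differentiates an arbitrary one-particle exponential weight.

\begin{lemma}\label{lm:duhamel}
Let $N\geq2$, and let $b_s$ be a $C^1$ family of self-adjoint operators on $\fh$ with $\|b_s\|\leq1$. Set $B_s = \sum_{j=1}^N b_s^{(j)}$ and
\[ F(s) = \frac1N\log\langle\Psi_s, e^{B_s}\Psi_s\rangle, \qquad \xi_s = \frac{e^{B_s/2}\Psi_s}{\|e^{B_s/2}\Psi_s\|} . \]
On $\fh\otimes\fh$, set $\beta_s = b_s^{(1)} + b_s^{(2)}$ and $Z_s = \dot\beta_s + i[W_s - V_s/N, \beta_s]$. Then
\[ \big| 2F'(s) - \langle\xi_s, Z_s^{(12)}\xi_s\rangle \big| \leq \|b_s\|^2\|Z_s\| . \]
\end{lemma}

\begin{proof}
We omit the index $s$. By \eqref{eq:Psi}, the derivative of $\langle\Psi,e^B\Psi\rangle$ is the expectation in $\Psi$ of $\partial_se^B + i[G,e^B]$. Duhamel's formula, applied to each of these two terms, gives
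\[ \partial_se^B + i[G,e^B] = e^{B/2}\Big( \int_{-1/2}^{1/2} e^{\tau B}\big(\dot B + i[G,B]\big)e^{-\tau B}\,d\tau \Big)e^{B/2} . \]
Here $\dot B + i[G,B] = (N-1)^{-1}\sum_{j<k}Z^{(jk)}$. The operators $b^{(l)}$ with $l\neq j,k$ commute with $Z^{(jk)}$, so they drop out of its conjugation by $e^{\tau B}$. Since $\xi$ is symmetric, we get $2F' = \langle\xi,\widehat Z^{(12)}\xi\rangle$ with
\[ \widehat Z = \int_{-1/2}^{1/2} e^{\tau\beta}Ze^{-\tau\beta}\,d\tau = Z + \sum_{n\geq1}\frac{\ad_\beta^{2n}(Z)}{4^n(2n+1)!}, \qquad \ad_\beta(X) = [\beta,X] . \]
The odd powers of $\tau$ have integrated to zero. Finally, $\|\ad_\beta(X)\|\leq4\|b\|\|X\|$ and $\|b\|\leq1$, so
\[ \|\widehat Z - Z\| \leq \|b\|^2\|Z\|\sum_{n\geq1}\frac{4^n}{(2n+1)!} = \Big(\frac{\sinh2}{2}-1\Big)\|b\|^2\|Z\| \leq \|b\|^2\|Z\| . \qedhere \]
\end{proof}

The second lemma identifies pair operators that are controlled by the fraction of excited particles.

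\begin{lemma}\label{lm:pair}
Let $Y$ be a pair operator with $\langle\ph|_1Y(\ph\otimes\ph) = 0$. Then, for $N\geq2$ and every symmetric unit vector $\xi\in\fh^{\otimes N}$,
\[ |\langle\xi,Y^{(12)}\xi\rangle| \leq \|Y\|\Big( 4\|q^{(1)}\xi\|^2 + \frac2N \Big) . \]
\end{lemma}

\begin{proof}
Assume $\|Y\| = 1$, and put $n = \|q^{(1)}\xi\|^2$, $P = p\otimes p$, $Q = 1-P$ and $T = YP$. The hypothesis and the exchange symmetry give $T = (q\otimes q)T$. Thus $PYP = 0$ and $Y = QYQ + T + T^*$. Since $Q\leq q^{(1)}+q^{(2)}$, the term $QYQ$ contributes at most $2n$ in absolute value. By the symmetry of $\xi$,
\[ \langle\xi,T^{(12)}\xi\rangle = \langle q^{(1)}\xi,\zeta\rangle, \qquad \zeta = \frac1{N-1}\sum_{j=2}^N T^{(1j)}\xi . \]
For distinct $j,k\geq2$ we have $T^{(1j)} = q^{(j)}T^{(1j)}$, and $q^{(j)}$ commutes with $T^{(1k)}$. Therefore
\[ |\langle T^{(1j)}\xi,T^{(1k)}\xi\rangle| = |\langle T^{(1j)}q^{(k)}\xi,T^{(1k)}q^{(j)}\xi\rangle| \leq n . \]
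The terms with $j=k$ are at most $1$, so $\|\zeta\|^2\leq n + (N-1)^{-1}$. Hence $T+T^*$ contributes at most $2\sqrt n\,\|\zeta\| \leq n+\|\zeta\|^2\leq2n+2/N$.
\end{proof}

\section{Proof of main theorem}

Fix $t\geq0$ and $\lambda\in\bR$. Put $\eps = 2|\lambda|\|O\|$ and, for $0\leq s\leq t$,
\[ A = \lambda U_t^*\big(O-\langle\ph_t,O\ph_t\rangle\big)U_t, \qquad g_s = \lambda U_s^*f_{s;t}, \qquad r_s = \eps e^{72\nu(t-s)} . \]
Then $\|A\|\leq\eps$, $pAp = 0$ and $A\ph = g_t$. Moreover $r_0 = \rho$, $\|g_0\| = |\lambda|\alpha_t$ and, by \eqref{eq:g}, $\|g_s\|\leq\eps e^{2\nu(t-s)}\leq r_s$. For a sign $\sigma\in\{+1,-1\}$, we choose the weight
\begin{equation}\label{eq:b}
b_s = qAq + |g_s\rangle\langle\ph| + |\ph\rangle\langle g_s| + \sigma(r_s-\eps)\,q .
\end{equation}
For $g\perp\ph$, the operator $|g\rangle\langle\ph|+|\ph\rangle\langle g|$ has norm $\|g\|$. Thus
\begin{equation}\label{eq:bprop}
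b_t = A, \qquad b_s\ph = g_s, \qquad \|b_s\|\leq2r_s .
\end{equation}
Let $F$ be defined as in Lemma \ref{lm:duhamel}, with this choice of $b_s$. Since $b_t = A$ and $\Psi_0 = \ph^{\otimes N}$,
\[ F(t) = \Lambda_{N,t}(\lambda), \qquad F(0) = \log\langle\ph,e^{b_0}\ph\rangle . \]

\begin{lemma}\label{lm:step1}
If $N\geq2$ and $\rho\leq1/2$, then $\sigma\big(F(t)-F(0)\big)\leq2\rho^3+\rho/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:bprop} we have $\|b_s\|\leq1$, so Lemma \ref{lm:duhamel} applies. We omit the index $s$ and write $d = |\dot g\rangle\langle\ph|+|\ph\rangle\langle\dot g|$. Then $\dot b = d-72\sigma\nu rq$, and so
\begin{equation}\label{eq:Z}
Z = Y - 72\sigma\nu r\big(q^{(1)}+q^{(2)}\big) - \frac iN[V,\beta], \qquad Y = d^{(1)}+d^{(2)}+i[W,\beta] .
\end{equation}
From $\|d\| = \|\dot g\|\leq2\nu r$ and $\|\beta\|\leq4r$ we obtain
\[ \|Y\|\leq36\nu r, \qquad \|[V,\beta]\|\leq8\nu r, \qquad \|Z\|\leq184\nu r . \]

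We check that $Y$ satisfies the hypothesis of Lemma \ref{lm:pair}. Since $b\ph = g$, we have
\[ \beta(\ph\otimes\ph) = g\otimes\ph+\ph\otimes g, \qquad \langle\ph|_1\beta = \langle g|_1+b\,\langle\ph|_1 . \]
In both identities, the second summand contributes nothing to $\langle\ph|_1[W,\beta](\ph\otimes\ph)$, by \eqref{eq:W}. Using also $d\ph = \dot g\perp\ph$, we find
\[ \langle\ph|_1Y(\ph\otimes\ph) = \dot g+i\langle\ph|_1W(g\otimes\ph)-i\langle g|_1W(\ph\otimes\ph) , \]
which vanishes by \eqref{eq:g}.

With $n = \|q^{(1)}\xi\|^2$, Lemma \ref{lm:pair} and \eqref{eq:Z} now give
\[ \sigma\langle\xi,Z^{(12)}\xi\rangle \leq 36\nu r\Big(4n+\frac2N\Big)-144\nu rn+\frac{8\nu r}{N} = \frac{80\nu r}{N} . \]
Together with Lemma \ref{lm:duhamel} and $\|b\|^2\|Z\|\leq736\nu r^3$, this yields
\[ \sigma F'(s)\leq\frac{40\nu r_s}{N}+368\nu r_s^3 . \]
The claim follows by integration, since $\int_0^t\nu r_s\,ds\leq\rho/72$ and $\int_0^t\nu r_s^3\,ds\leq\rho^3/216$.
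\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Complex conjugation of $\ph$, $O$, $\psi_{N,s}$ and $f_{s;t}$ reverses the direction of time, so we may assume $t\geq0$. We always have $|\Lambda_{N,t}(\lambda)|\leq\eps\leq\rho$ and $|\lambda|\alpha_t\leq\rho$. The left side of \eqref{eq:main} is therefore at most $\rho+\rho^2/2$. This proves \eqref{eq:main} if $\rho\geq1/2$, and also if $\rho \leq 1/2$ and $N=1$.

Let now $N\geq2$ and $\rho\leq1/2$, and put $y = \langle\ph,e^{b_0}\ph\rangle-1$. We have $\langle\ph,b_0\ph\rangle = 0$, $\langle\ph,b_0^2\ph\rangle = \lambda^2\alpha_t^2$ and $\|b_0\|\leq2\rho\leq1$. The exponential series gives $|y-\lambda^2\alpha_t^2/2|\leq\|b_0\|^3/4$. In particular $y\leq\|b_0\|^2$, and $y\geq0$ by Jensen's inequality. Since $|\log(1+y)-y|\leq y^2/2$, it follows that
\[ \Big|F(0)-\frac{\lambda^2}{2}\alpha_t^2\Big|\leq\|b_0\|^3\leq8\rho^3 . \]
By Lemma \ref{lm:step1}, we conclude that
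\[ \sigma\Big(\Lambda_{N,t}(\lambda)-\frac{\lambda^2}{2}\alpha_t^2\Big)\leq10\rho^3+\frac\rho N \]
for both signs $\sigma$. This proves \eqref{eq:main}.
\end{proof}

\appendix

\section{The term of order $1/N$ is necessary}\label{app}

This appendix is not used in the proof of Theorem \ref{thm:main}. It shows that the last term in \eqref{eq:main} has the correct order in both $\lambda$ and $N$.

\begin{proposition}
Let $v(x) = e^{-|x|^2}$ and let $\ph$ be a normalized Gaussian. There exist $t,\delta>0$ such that the observable $O = q_t$ satisfies $\vertiii{O}<\infty$, $\alpha_t = 0$ and
\[ \Lambda_{N,t}(\lambda)\geq\frac{\delta^2\lambda}{N} \]
for all $\lambda\geq0$ and all sufficiently large $N$. Consequently, for every $C$ there is a $c>0$ such that \eqref{eq:KRS} fails for $0<\lambda<cN^{-1/2}$ and large $N$.
\end{proposition}

\begin{proof}
The potential $v*|\ph_s|^2$ and its spatial derivatives are bounded, uniformly in $s$. Hence $\ph_t\in H^2$ and $\vertiii{q_t}<\infty$. For $O = q_t$ we have $f_{t;t} = 0$, so $\alpha_t = 0$, and $S_{N,t}$ is the number of excitations $\cN_+ = \sum_jq_t^{(j)}$. By Jensen's inequality, it suffices to find $t,\delta>0$ with $\langle\psi_{N,t},\cN_+\psi_{N,t}\rangle\geq\delta^2$ for large $N$.

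By \eqref{eq:W}, $\chi = W_0(\ph\otimes\ph)$ is a symmetric vector in $q\fh\otimes q\fh$. It is not zero. Otherwise $v(x-y) = k(x)+k(y)$ for a continuous function $k$, and taking $x=y$ would show that $k$, and hence $v$, is constant. By polarization and a choice of phase, there is a vector $g_0\perp\ph$ with $\mathrm{Im}\,\langle g_0\otimes g_0,\chi\rangle\neq0$. Let $g_s$ solve \eqref{eq:g} with this initial value. Since $K_{1,s}$ is self-adjoint,
\[ \partial_s\|g_s\|^2\big|_{s=0} = -2\,\mathrm{Im}\,\langle g_0\otimes g_0,\chi\rangle\neq0 . \]
We can therefore fix $t>0$ with $\|g_t\|\neq\|g_0\|$.

Consider the auxiliary observable $R = U_t(|g_t\rangle\langle\ph|+|\ph\rangle\langle g_t|)U_t^*$. By Theorem \ref{thm:main}, the law of $N^{-1/2}\sum_jR^{(j)}$ in the state $\psi_{N,t}$ converges to a centered Gaussian with variance $\|g_0\|^2$. In the product state $\ph_t^{\otimes N}$, it converges to a centered Gaussian with variance $\|g_t\|^2$. Hence there are $\delta>0$ and spectral projections $\Pi_N$ whose expectations in these two states differ by at least $\delta$ for large $N$. For unit vectors $\psi,\psi'$, the expectations of a projection differ by at most $(1-|\langle\psi,\psi'\rangle|^2)^{1/2}$. Since $\cN_+\geq1-|\ph_t^{\otimes N}\rangle\langle\ph_t^{\otimes N}|$, we conclude that
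\[ \langle\psi_{N,t},\cN_+\psi_{N,t}\rangle\geq1-|\langle\ph_t^{\otimes N},\psi_{N,t}\rangle|^2\geq\delta^2 . \qedhere \]
\end{proof}

\end{document}
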